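\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\TP}{\widetilde{\Pbb}{}^8}
\newcommand{\TM}{\widetilde{M}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\PGL}{PGL}
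\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\title[Limits of plane curves in arbitrary characteristic]
{Limits of PGL(3)-translates of plane curves in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi and Faber determined, as a cycle, the projective normal cone (PNC) that
governs the limits of the translates of a complex plane curve. We determine
this cycle for every plane curve over an algebraically closed field of any
characteristic. Puiseux expansions are replaced by a concave polygon attached
to each branch. New limits, defined by additive polynomials, occur at its
corners, and all multiplicities are given explicitly.

As an application we obtain a formula for the $\GL(3)$-equivariant class of the
orbit closure, and in particular for its degree, for every plane curve with
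finite stabilizer in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}
In \cite{AFI} and \cite{AFII}, Aluffi and Faber describe how the translates of
a complex plane curve $\cC$ of degree $d$ can degenerate. Sending a matrix to
the corresponding translate gives a rational map from $\Pbb^8$ to the space
$\Pbb^N$ of curves of degree $d$. The projective normal cone (PNC) of the base
scheme of this map is a $7$-dimensional subscheme $E$ of $\Pbb^8\times\Pbb^N$.
Its components are sorted into five types in \cite{AFI}, and their
multiplicities are computed in \cite[Theorem~2.1]{AFII}. The formula of
\cite{AF00} for the degree of the orbit closure of $\cC$ rests on these results.
The behavior of orbit closures in positive characteristic is among the
questions raised in \cite[\S0]{AF00}.

In this paper we determine the cycle $[E]$ for every plane curve, reduced or
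not, in every characteristic $p\ge0$ (Theorem~\ref{main} and
Proposition~\ref{Aformula}). The complex statement turns out to hold for all
curves of degree $d$ exactly when $p=0$ or $p>d$ (Corollary~\ref{tame}).

For small $p$ both the list of components and the multiplicities change. A
general tangent line may have contact of order greater than $2$, stabilizers
may be nonreduced, and a branch need not have a Puiseux expansion. The last
point is the most serious one, because over $\Cbb$ the components of type~V are
defined by comparing Puiseux expansions. We attach instead to each branch
$\gamma$ a concave \emph{osculating polygon}, computed from the Hasse
derivatives of a parametrization. Components of type~V come from the corners of
these polygons, and may occur even at nonsingular points. The limit at a corner
has the form
\[
\prod_i\bigl(\Phi(Y,Z-\delta Y^2)-\rho_i\bigr)^{s_i}
\]
with $\Phi$ an additive polynomial; over $\Cbb$ this is a union of conics. The
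corner contributes $m_\gamma wA/\sum s_i$ to the multiplicity, where $m_\gamma$
is the multiplicity in $\cC$ of the component containing $\gamma$, $w$ is the
height of the corner, and $A$ is the length of the stabilizer of the limit
modulo its reduced identity component.

By integrating over $E$ we then compute the equivariant class of the orbit
closure (Theorem~\ref{class}). The problem of computing these classes is posed
by Lee, Patel and Tseng in \cite{LPT}, and solved there for cubics and for many
quartics; unions of lines are treated in \cite{LPST}. To our knowledge no
formula for arbitrary curves was known, even over $\Cbb$. Specializing the
equivariant parameters extends the degree formula of \cite{AF00} to all
characteristics.

The multiplicities in \cite{AFII} are found by lifting germs transversally to
the normalization of the graph of the rational map. That argument needs orbit
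maps to be separable, and we proceed differently. We regard a germ of matrices
as a lattice in the plane over an algebraic closure of $\kk((t))$. The lattices
that matter are either monomial or spanned by a small disc on a branch of
$\cC$. The multiplicity of a component is then a sum over those lattices that
meet the line $y=t$, and this sum accounts for inseparability automatically.

Several ingredients are taken from earlier work. The five types, the germs of
types III and IV, the blow-up used for type~I, and the way limits consisting of
parallel lines are discarded come from \cite{AFI,AFII}. The symmetries that we
obtain by reparametrizing a branch are the counterpart of the inessential
subgroup of \cite{AFII}. The passage from $[E]$ to the degree follows
\cite[\S1]{AF00}, and localization is applied to orbits of $\PGL(2)$ in
\cite{LPT,DP}. Wronskians of Hasse derivatives are used as in \cite{SV}.
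Lattices are a standard tool in the reduction theory of hypersurfaces; see for
instance \cite{SW}.

\subsection{Two examples}
The notation is that of \S\ref{stat}. The \emph{predegree} of a curve with
finite stabilizer is the degree of its orbit closure times the length of its
stabilizer. It is expressed through the numbers $\nu(a,b)$ of \eqref{nu}.

\begin{example}
At a nonsingular point with local equation $z=g(y)$ we have
$w_\gamma(r)=\min_{n\ge2}(\ord g^{[n]}+nr)$ and $\Delta_\gamma(r)=w_\gamma(r)+r$.
If $p=3$ and $g=y^3+y^5+\cdots$, then $w_\gamma(r)=\min(3r,3+2r)$. This flex
gives no component of type~IV. It gives one of type~V, with limit $Z-Y^2-Y^3$
and multiplicity $9$.

Next let $q$ be a power of $p$, and let $\cC$ be the Hermitian curve
$x^{q+1}+y^{q+1}+z^{q+1}=0$. The order of contact with the tangent line is
$q+1$ at $q^3+1$ points, and $q$ elsewhere. At the former points
$w_\gamma(r)=1+qr$, so there are no corners. The PNC has one component of
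type~II, of multiplicity $q^2$, and $q^3+1$ components of type~IV, each of
multiplicity $q+1$. The predegree is
\[
(q+1)^8-(q+1)^2\nu(1,q)-(q^3+1)(q+1)\bigl(\nu(1,q+1)-\nu(1,q)\bigr),
\]
which equals $q^3(q^3+1)(q^2-1)$. This is the order of $\mathrm{PGU}(3,q)$, as
it must be: the orbit closure is a linear space.
\end{example}

\begin{example}
Over $\Cbb$, the PNC of the quartic $(y^2-xz)^2=y^3z$ has four components, of
multiplicities $2$, $3$, $6$, $20$, and the predegree is $1395$
\cite[Example~1.2]{AFII}. Now let $p=2$. The curve has two cusps and no flexes.
The component of type~II has multiplicity $4$. The cusp $(0:0:1)$ gives a
component of type~IV with $A=8$ and multiplicity $48$. The cusp $(1:0:0)$ is
parametrized by $\gamma=(t^2,t^4)/(1+t)$, and
\[
\Delta_\gamma(r)=\min(6r,4+3r),\qquad w_\gamma(r)=\min(8r,8+2r).
\]
There is one corner, $r=\frac43$, and its limit is the irreducible quartic
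$Z+Y^2+Z^4$. Here $A=12$, so the multiplicity is $\frac{32}3\cdot12=128$. The
predegree is
\[
4^8-16\cdot832-6\,(3600-832)-\tfrac{32}3\,(4096-832)=800 .
\]
\end{example}

\section{Statement of the result}\label{stat}

\subsection{Germs and limits}\label{germs}
Let $\kk$ be algebraically closed of characteristic $p\ge0$. For a positive
integer $n$, let $n_p$ be the $p$-primary part of $n$, with $n_p=1$ if $p=0$.
We put $0_p=\infty$. A \emph{power of $p$} is a number $p^i$ with $p,i>0$.

Let $V$ be the space of linear forms in $x,y,z$, so that
$\Pbb^8=\Pbb(V^3)$ and $\Pbb^N=\Pbb(\Sym^dV)$. Let $F$ be an equation of $\cC$,
let $\cS$ be the base scheme of $\alpha\mapsto F\circ\alpha$, and let
$\TP\subset\Pbb^8\times\Pbb^N$ be the blow-up along $\cS$. The PNC is the
exceptional divisor $E$. The group $\PGL(3)$ acts on everything on the right.

For an integral nonlinear curve $\cD$, let $\eps(\cD)$ be the order of contact
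with the tangent line at a general point. It is $2$ or a power of $p$
\cite[\S1]{SV}. A nonsingular point with higher contact is a \emph{flex}.

Given $P\in\cC$, choose coordinates with $P=(1:0:0)$, and put
$f(y,z)=F(1,y,z)$. The matrices with first row $(1,0,0)$ are the affine maps
\[
\alpha(Y,Z)=(y_0+y_1Y+y_2Z,\ z_0+z_1Y+z_2Z).
\]
They form a space $M\cong\Abb^6$, and the invertible ones form a group $G$.
A \emph{germ} at $P$ is an affine map $\alpha(t)$ with nonzero determinant,
whose coefficients are power series in a root of $t$ vanishing at $t=0$. Write
\[
f\circ\alpha(t)=t^w\bar f(Y,Z)+\text{higher order terms in $t$},\qquad \bar f\ne0.
\]
Then $w$ is the \emph{weight} and $\bar f$ the \emph{limit} of the germ. We
regard $\bar f$ as a point of $\Pbb^N$ by adding a multiple of the line at
infinity, so that $(0,\bar f)\in E$.

The stabilizer of this point is the subgroup \emph{scheme} $H\subset G$ fixing
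$\bar f$ up to a scalar. If $\dim H=1$, the orbit closure of $(0,\bar f)$ is a
component of $E$, said to be \emph{marked} by the germ. In this case let $H_0$
be the identity component of $H$ with its reduced structure, and put
\[
A=\operatorname{length}(H_0\backslash H).
\]
We will show that the following germs mark components.

\smallskip
\textbf{Type III.} The germ $(tY,tZ)$, provided that the tangent cone at $P$
contains at least three distinct lines $\ell_i$. The limit is the tangent cone
\begin{equation}\label{limIII}
\prod\nolimits_i\ell_i^{s_i}.
\end{equation}

\textbf{Type IV.} Choose a line in the tangent cone, and take it to be $z=0$.
Choose a side of the Newton polygon of $f$ of slope $-b/c$, with $0<b<c$
coprime, and let $(j_0,k_0)$, $(j_1,k_1)$ be its endpoints, $j_0<j_1$. The germ
is $(t^bY,t^cZ)$, with limit
\begin{equation}\label{limIV}
Y^{j_0}Z^{k_1}\prod\nolimits_i(Y^c+\rho_iZ^b)^{s_i},
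\end{equation}
the $\rho_i$ being distinct and nonzero. We discard the side if the limit has
the form $(Y^c+\rho Z)^s$ with $c$ equal to $2$ or to a power of $p$.

\smallskip
\textbf{Type V.} Let $\gamma(t)=(y(t),z(t))$ be a primitive parametrization of a
branch of $\cC_{\rm red}$ at $P$, not contained in a line. Let $m_\gamma$ be the
multiplicity in $\cC$ of the component containing it. The Hasse derivatives are
defined by $\gamma(t+u)=\sum\gamma^{[n]}(t)u^n$. For rational $r\ge1$ put
\[
\Delta_\gamma(r)=\min_{1\le i<j}\bigl(\ord_t\det(\gamma^{[i]},\gamma^{[j]})+(i+j)r\bigr).
\]
Choose a pair $(i,j)$ attaining the minimum, and let $w_\gamma(r)$ be the weight of
\[
\alpha_{\gamma,r}(Y,Z)=\gamma(t)+t^{ir}\gamma^{[i]}(t)\,Y+t^{jr}\gamma^{[j]}(t)\,Z .
\]
We will see that the points $(\Delta_\gamma(r),w_\gamma(r))$, $r>1$, do not
depend on this choice, and trace a concave polygon with finitely many sides.
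This is the \emph{osculating polygon} of $\gamma$. The values $r>1$ giving its
vertices are the \emph{corners} of $\gamma$, and the germs of type~V are the
$\alpha_{\gamma,r}$ with $r$ a corner.

Call an irreducible polynomial of degree $\ge2$ a \emph{parabola} if, in
suitable linear coordinates, it has the form
\[
R=\Phi(Y,Z-\delta Y^2),\qquad \delta\in\kk,
\]
where $\Phi(Y,Z)$ is additive. Thus $\Phi$ is a linear combination of the
$Y^{p^i}$ and $Z^{p^i}$, $i\ge0$, and is linear if $p=0$. The limits of type~V are of
the form
\begin{equation}\label{limV}
\prod\nolimits_i(R-\rho_i)^{s_i},
\end{equation}
with $R$ a parabola and the $\rho_i$ distinct.

A linear change of coordinates puts a parabola in \emph{normal form}: its
linear part is $Z$, its terms of degree less than $\eps$ involve only $Z$, and
its part of degree $\eps$ is $-Y^\eps$. Here $\eps=\eps(\{R=0\})$; see
\S\ref{parab}. We attach three more integers to $R$:
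\begin{itemize}
\item $\kappa$, the degree of $R$;
\item $\beta$, the least degree of the restriction of $R$ to a line;
\item $n$, the greatest common divisor of the numbers $i+\eps j-\eps$, where
$Y^iZ^j$ runs over the monomials of the normal form.
\end{itemize}
Note that $n=0$ exactly when the normal form is $Z-Y^\eps$.

\subsection{The main theorem}
In all three cases put $S=\sum s_i$.

\begin{theorem}\label{main}
Let $\cC$ be any plane curve over $\kk$. The cycle $[E]$ is the sum of the
following contributions.
\begin{itemize}
\item \emph{Type I.} A line $L$ of multiplicity $m$ in $\cC$ contributes one
component, dominating the matrices with image in $L$, with multiplicity
$m\,m_p^2$.

\item \emph{Type II.} A nonlinear component $\cD$ of multiplicity $m$ in $\cC$
contributes one component, dominating the matrices whose image is a point
of $\cD$, with multiplicity
\[
m\,m_p^4\,\eps\,\eps_p,\qquad \eps=\eps(\cD).
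\]

\item \emph{Type III.} A point of multiplicity $m$, whose tangent cone contains
at least three distinct lines, contributes the component marked by its germ
with multiplicity $mA$.

\item \emph{Type IV.} Each choice of a point, a line in its tangent cone, and a
side that is not discarded contributes the component marked by its germ with
multiplicity
\[
\frac{j_1k_0-j_0k_1}{S}\,A.
\]

\item \emph{Type V.} Each corner $r$ of each branch $\gamma$ contributes the
component marked by $\alpha_{\gamma,r}$ with multiplicity
\[
\frac{m_\gamma\,w_\gamma(r)}{S}\,A.
\]
\end{itemize}
Contributions of the last three types occur only at singular points and flexes
of $\cC_{\rm red}$.
\end{theorem}

Different choices may mark the same component, and their contributions are
then added. In particular, branches are not grouped into sibling classes as in
\cite{AFII}.

To make $A$ explicit, number the factors of the limit so that the numbers
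$q_i=(s_i)_p$ satisfy $q_1\le q_2\le\cdots$. If there is only one $s_i$, put
$q_2=\infty$.

\begin{prop}\label{Aformula}
We have $A=A'A''$, where $A'$ is the number of connected components of $H$.
The two factors are as follows.
\begin{itemize}
\item \emph{Type III.} $A'$ is the number of automorphisms of the pencil of
lines through $P$ preserving $\sum s_i[\ell_i]$, and $A''=q_1^2q_2^2q_3$.

\item \emph{Type IV.} $A'$ is the number of maps $\rho\mapsto u\rho$ preserving
$\sum s_i[\rho_i]$, and
\[
A''=(bc)_p^2\,\min(J,q_1)^2\min(J',q_1)^2\max\bigl(q_1,\min(J,J',q_2,\omega q_1)\bigr).
\]
Here $J=(j_0)_p/c_p$, $J'=(k_1)_p/b_p$, and
\[
\omega=\begin{cases}
\infty&\text{if $b=1$ and $c$ is $2$ or a power of $p$,}\\
b&\text{if $b$ is a power of $p$ and $c=b+1$,}\\
1&\text{otherwise.}
\end{cases}
\]

\item \emph{Type V.} $A'$ is the number of pairs $(\zeta,e)\in\kk^*\times\kk$
such that $\zeta^n=1$ and $\rho\mapsto\zeta^\eps\rho+e$ preserves
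$\sum s_i[\rho_i]$, and
\[
A''=q_1^4\,\eps_p\min(n_pq_1,\eps_pq_2).
\]
\end{itemize}
\end{prop}

\begin{corol}\label{tame}
The description of $[E]$ in \cite[Theorem~2.1]{AFII} holds for all curves of
degree $d$ over $\kk$ if and only if $p=0$ or $p>d$.
\end{corol}

\subsection{The class of the orbit closure}
If the stabilizer of $\cC$ in $\PGL(3)$ is finite, let $\mathsf p_\cC$ be its
length times the $\GL(V)$-equivariant class in $\Sym^dV$ of the cone over the
orbit closure. Otherwise let $\mathsf p_\cC=0$. This is a symmetric polynomial
in the Chern roots $u_0,u_1,u_2$ of $V$. Its value at $u_0=u_1=u_2=1/d$ is the
predegree.

Let $\eta_0,\eta_1,\eta_2$ be the equivariant first Chern classes of the three
bundles $\cO(-1)$ on $\Pbb(V)^3$, and write $\langle\ \rangle$ for the
equivariant integral over $\Pbb(V)^3$. Explicitly,
\[
\langle\Psi(\eta_0,\eta_1,\eta_2)\rangle=\sum_{i,j,k=0}^2\frac{\Psi(u_i,u_j,u_k)}{e_ie_je_k},
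\qquad e_i=\prod_{j\ne i}(u_j-u_i).
\]
Put $[j,k]=(d-j-k)\eta_0+j\eta_1+k\eta_2$, and
\[
Q(j,k;j',k')=\frac1{[0,0]\,[j,k]\,[j',k']},\qquad Q(a,b)=Q(a,0;0,b).
\]

\begin{theorem}\label{class}
For every plane curve $\cC$ of degree $d$ over $\kk$,
\[
\mathsf p_\cC=\Bigl\langle d^2Q(d,d)-\sum\Omega\Bigr\rangle\prod_{i+j+k=d}(iu_0+ju_1+ku_2),
\]
with one term $\Omega$ for each contribution in Theorem~\ref{main}:
\begin{align*}
\Omega_{\rm I}&=d^2Q(d,d)-(d-m)^2Q(d-m,d-m)-m\sum s_i\,Q(0,m;s_i,m),\\
\Omega_{\rm II}&=d\,m\deg(\cD)\,Q(m,\eps m),\\
\Omega_{\rm III}&=m\Bigl(m\,Q(m,m)-\sum s_i\,Q(m,0;m-s_i,s_i)\Bigr),\\
\Omega_{\rm IV}&=\frac{j_1k_0-j_0k_1}S\Bigl(S\,Q(j_0,k_0;j_1,k_1)-\sum s_i\,Q(s_i,\eps s_i)\Bigr),\\
\Omega_{\rm V}&=\frac{m_\gamma w_\gamma(r)}S\Bigl(S\,Q(\beta S,\kappa S)-\sum s_i\,Q(s_i,\eps s_i)\Bigr).
\end{align*}
In $\Omega_{\rm I}$ the $s_i$ are the multiplicities of the points cut out on
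$L$ by the rest of $\cC$. In $\Omega_{\rm IV}$, $\eps=\eps(\{Y^c=Z^b\})$.
\end{theorem}

At $u_0=u_1=u_2=1/d$ the product equals $1$, and $\langle\Psi\rangle$ is the
coefficient of $h_0^2h_1^2h_2^2$ after substituting $\eta_i=1/d-h_i$. In
particular $\langle Q(a,b)\rangle$ becomes
\begin{equation}\label{nu}
\nu(a,b)=a^2b^2\bigl(28d^2-24d(a+b)+6a^2+9ab+6b^2\bigr).
\end{equation}
For a general complex curve of degree $d\ge3$, for instance, the integrand is
\[
d^2Q(d,d)-d^2Q(1,2)-9d(d-2)\bigl(Q(3,1)-Q(1,2)\bigr).
\]
This returns the predegree $d^8-1372d^4+7992d^3-15879d^2+10638d$ of
\cite[Example~1.1]{AF00}.

Types I and II are treated in \S\ref{global}, and Proposition~\ref{Aformula} is
proved in \S\ref{stabs}. The remaining components are found in \S\ref{local},
and their multiplicities in \S\ref{mult}. Theorem~\ref{class} is proved in
\S\ref{equiv}.

\section{Components of type I and II}\label{global}

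\subsection{Preliminaries}\label{prelim}
The support of $\cS$ consists of the matrices with image in $\cC$. The image in
$\Pbb^8$ of a component of $E$ is irreducible and invariant. Hence it is the
space $\Pbb^5_L$ of matrices with image in a line $L\subset\cC$, or a set of
rank one matrices $\cD\times\Pbb(V)$ or $\{P\}\times\Pbb(V)$, where $\cD$ is a
component and $P$ a point of $\cC$.

Taking the first row defines an equivariant map from an open subset of $\Pbb^8$
to $\Pbb(V)$, with fiber $M$. Let $\TM\subset M\times\Pbb^N$ be the blow-up of
$M$ along $\cS\cap M$. Since $\PGL(3)\to\Pbb(V)$ has local sections, over this
open subset $\TP$ is locally the product of $\TM$ and an open subset of
$\Pbb(V)$, compatibly with the exceptional divisors. So components lying over
rank one matrices, and their multiplicities, can be studied on $\TM$. We denote
its exceptional divisor by $E$ as well.

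On a projective space of polynomials, the map $g\mapsto g^m$ is a closed
embedding if $m_p=1$, being injective on points and on tangent vectors. In
general it is the map raising all coordinates to the power $m_p$, followed by
a closed embedding. Its restriction to a subvariety of dimension $e$ therefore
has degree $m_p^e$ onto the image.

\subsection{Type I}
\begin{prop}\label{typeI}
Let $L$ be a line of multiplicity $m$ in $\cC$. Exactly one component of $E$ has
image containing $L\times\Pbb(V)$. It dominates $\Pbb^5_L$, and has multiplicity
$m\,m_p^2$.
\end{prop}

\begin{proof}
Write $F=z^mF_1$, where $L=\{z=0\}$. Work over the open set where
$F_1\circ\alpha\ne0$, which meets $L\times\Pbb(V)$. On the blow-up along
$\Pbb^5_L$, the scheme $\cS$ pulls back to $m$ times the exceptional divisor.
This divisor is open in $\Pbb^5_L\times\Pbb(V)$, and maps onto the support of
$E$ by
\[
(\alpha,\ell)\mapsto\bigl(\alpha,\ \ell^m\cdot(F_1\circ\alpha)\bigr).
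\]
This map has degree $m_p^2$, and the projection formula gives the statement.
\end{proof}

\subsection{Type II}
\begin{prop}\label{typeII}
Let $\cD$ be a nonlinear component of multiplicity $m$ in $\cC$, and
$\eps=\eps(\cD)$. Let $P\in\cD$ be a nonsingular point of $\cC_{\rm red}$ that is
not a flex. Over a neighborhood of $0\in M$, the divisor $E$ has one component.
It dominates $\cD$, and has multiplicity $m\,m_p^4\,\eps\,\eps_p$.
\end{prop}

\begin{proof}
Near $P$ we may write $f$ as a unit times $(z-g(y))^m$, with $g$ an algebraic
power series. Then $g^{[i]}=0$ for $2\le i<\eps$, and $g^{[\eps]}$ is a unit. Put
\[
\ell=y_1Y+y_2Z,\qquad
\mu=\frac{z_0+z_1Y+z_2Z-g(y_0)-g^{[1]}(y_0)\,\ell}{g^{[\eps]}(y_0)} .
\]
Let $\mu_0,\mu_1,\mu_2$ be the coefficients of $\mu$. Then
$y_0,y_1,y_2,\mu_0,\mu_1,\mu_2$ are \'etale coordinates on $M$ at $0$. Give them
the weights $0,1,1,\eps,\eps,\eps$. By Taylor's formula,
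\begin{equation}\label{model}
f\circ\alpha=u(y_0)\,(\mu-\ell^\eps)^m+\text{terms of weight}>m\eps,
\end{equation}
with $u$ a unit. The polynomial $\mu-\ell^\eps$ vanishes only if $\mu=\ell=0$.
Blow up the ideal $(\mu_0,\mu_1,\mu_2)+(y_1,y_2)^\eps$. The reduced exceptional
divisor is locally $\cD\times\Pbb(1,1,\eps,\eps,\eps)$, and by \eqref{model} the
scheme $\cS$ pulls back to $m\eps$ times this divisor. On the second factor the
map to $\Pbb^N$ is $(\ell,\mu)\mapsto(\mu-\ell^\eps)^m$.

In the chart $y_1=1$, the coefficients of $\mu-\ell^\eps$ generate the field
$\kk(\mu_0,\mu_1,\mu_2,y_2^{\eps_p})$. So $(\ell,\mu)\mapsto\mu-\ell^\eps$ has
degree $\eps_p$ onto its $4$-dimensional image. Taking the $m$-th power
multiplies the degree by $m_p^4$. The projection formula concludes the proof.
\end{proof}

This proves Theorem~\ref{main} for types I and II. All other components lie
over singular points and flexes of $\cC_{\rm red}$.

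\section{Stabilizers of the limits}\label{stabs}

\subsection{Parabolas}\label{parab}
Let $R=\Phi(Y,Z-\delta Y^2)$ be a parabola. Its homogeneous parts have degrees
of the form $p^i$ or $2p^i$ ($1$ or $2$ if $p=0$), and each is a power of a
linear form. Since $R$ is irreducible and nonlinear, its linear part is nonzero,
and $R$ is not a polynomial in that linear part. This gives the normal form,
where $\eps$ is the order of contact of $R=0$ with its tangent line at the origin.
The degrees $\ge\eps$ that occur are divisible by $\eps_p$, so the normal form
lies in $\kk[Y^{\eps_p},Z]$.

Translations in the coordinates $(Y,Z-\delta Y^2)$ are affine maps in $(Y,Z)$.
They form a subgroup $G'\cong\Gbb_a^2$ of $G$, acting simply transitively on the
plane. The equation $\Phi=0$ defines a subgroup $H_0\cong\Gbb_a$ of $G'$, whose
orbits are the level curves of $R$. These curves are therefore isomorphic to
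$\Abb^1$, and have contact of order $\eps$ with every tangent line.

Every affine map is uniquely of the form $g\circ L$, with $g\in G'$ and $L$
linear, and
\begin{equation}\label{eL}
R\circ g\circ L=e+R\circ L,\qquad e=\Phi(g).
\end{equation}
The pair $(e,L)$ identifies $H_0\backslash G$ with $\Abb^1\times\GL(2)$.

We also use a second system of linear coordinates, in which $Y$ has smaller
degree than $Z$ as a function on $\{R=0\}\cong\Abb^1$. Since $R$ is the resultant
of this parametrization, the two degrees are $\beta<\kappa$, and
\begin{equation}\label{infty}
R=aY^\kappa+bZ^\beta+\cdots,\qquad ab\ne0,
\end{equation}
where every monomial $Y^iZ^j$ satisfies $\beta i+\kappa j\le\beta\kappa$.

\subsection{Proof of Proposition~\ref{Aformula}}
Let $\bar f$ be any polynomial of the form \eqref{limIII}, \eqref{limIV} or
\eqref{limV}. It is fixed up to a scalar by a connected one-dimensional group
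$H_0$, namely the homotheties, the maps $(s^bY,s^cZ)$, or the group of
\S\ref{parab}. The scheme $H_0\backslash H$ is a fiber of
$H_0\backslash G\to\Pbb^N$, and $H(\kk)$ acts transitively on its points. Let
$A''$ be its length at the trivial coset. Then $\dim H=1$ if and only if
$A''<\infty$, and in that case $A=A'A''$.

Work in the local ring of $H_0\backslash G$ at the trivial coset. For an
irreducible factor $g$ of $\bar f$, let $\fa_g$ be the ideal of the stabilizer of
the curve $g=0$. Multiplication of polynomials, as a map between projective
spaces, is unramified at tuples of pairwise coprime polynomials. Together with
the description of the power map in \S\ref{prelim}, this shows that the ideal of
$H_0\backslash H$ is
\[
\fb=\sum_g\fa_g^{[s_p]} .
\]
Here $s$ is the exponent of $g$ in $\bar f$, and brackets denote Frobenius
powers. We compute the colength $A''$ of $\fb$. A power with exponent $\infty$
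is read as $0$.

\smallskip
\textbf{Type III.} The lines $\ell_1,\ell_2,\ell_3$ identify $H_0\backslash G$
with the variety of ordered triples of distinct concurrent lines in $\Abb^2$. There
are local coordinates such that $\fa_{\ell_1}=(x_1,x_2)$ and
$\fa_{\ell_2}=(x_3,x_4)$, and $\fa_{\ell_1}+\fa_{\ell_2}+\fa_{\ell_3}$ is the
maximal ideal. Hence $\fb=(x_1^{q_1},x_2^{q_1},x_3^{q_2},x_4^{q_2},x_5^{q_3})$.
The value of $A'$ is clear.

\smallskip
\textbf{Type IV.} There are local coordinates $u,a_0,a_2,b_0,b_1$ in which the
translates of the curves $Y$, $Z$ and $Y^c+\rho Z^b$ are
\[
\lambda=Y+a_0+a_2Z,\qquad \mu=Z+b_0+b_1Y,\qquad \lambda^c+\rho(1+u)\mu^b .
\]
Thus $\fa_Y=(a_0,a_2)$ and $\fa_Z=(b_0,b_1)$. Let $\fa_\rho$ be the ideal of the
third curve. The terms of degree $c$ give the equation $a_2^{c_p}=0$, and the
coefficient of $Z^b$ then gives $u=0$. The remaining condition is
\[
(Y+a_0)^c-Y^c+\rho\bigl((Z+b_0+b_1Y)^b-Z^b\bigr)=0 .
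\]
Put $e=a_0^{c_p}$. If $b\ne b_p$, the coefficient of $Z^{b-b_p}$ gives
$b_0^{b_p}=b_1^{b_p}=0$, and then $e=0$. If $b=b_p$ and $c-c_p\notin\{0,b\}$, the
coefficient of $Y^{c-c_p}$ gives $e=0$, and then $b_0^b=b_1^b=0$. Since $b$ and
$c$ are coprime, the cases left are those with $\omega>1$, and there we expand
directly. In every case we find
\[
\fa_\rho=\bigl(u,\ a_2^{c_p},\ \rho b_0^{b_p}+P_0,\ \rho b_1^{b_p}+P_1,\ e^\omega\bigr).
\]
Here $(P_0,P_1)$ is $(e,0)$ if $b=1$ and $c$ is a power of $p$; it is $(e^2,2e)$
if $(b,c)=(1,2)$ and $p\ne2$; and it is $(0,e)$ otherwise. Note that $P_0$ and
$P_1$ always generate the ideal $(e)$.

If $J\le q_1$ or $J'\le q_1$, it follows that $e^{q_1}\in\fb$. Then $\fb$ is
generated by powers of the five coordinates, and
\[
A''=q_1\bigl(c_p\min(J,q_1)\bigr)^2\bigl(b_p\min(J',q_1)\bigr)^2 .
\]
Otherwise, divide the completed local ring by the $q_1$-th powers of the first
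four generators of $\fa_{\rho_1}$. The quotient is free of rank $c_pb_p^2q_1^4$
over $\kk[[a_0]]$. The image of $\fb$ in it is generated by $e^J$, $e^{J'}$,
$e^{\omega q_1}$ and $e^{q_2}$, the last because $\rho_2\ne\rho_1$. So
\[
A''=(bc)_p^2\,q_1^4\min(J,J',q_2,\omega q_1).
\]
Both values agree with the statement. If $\dim H=1$, then $H(\kk)$ normalizes
$H_0$, so it consists of diagonal maps. This gives $A'$.

\smallskip
\textbf{Type V.} Take $R$ in normal form, and use \eqref{eL} with
$L=(a_1Y+a_2Z,\ b_1Y+b_2Z)$. The curve $R=\rho$ is preserved when
$R\circ L=\chi R$ and $e=(1-\chi)\rho$ for a unit $\chi$. The parts of degree $1$
and $\eps$ give
\[
b_1=0,\qquad a_2^{\eps_p}=0,\qquad \chi=b_2=a_1^\eps .
\]
Since $R\in\kk[Y^{\eps_p},Z]$, the map $L$ then multiplies each monomial $Y^iZ^j$
of $R$ by $a_1^{i+\eps j}$. Hence
\[
\fa_{R-\rho}=\bigl(b_1,\ a_2^{\eps_p},\ b_2-a_1^\eps,\ e-(1-a_1^\eps)\rho,\ a_1^n-1\bigr).
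\]
So $\fb$ is generated by $\fa_{R-\rho_1}^{[q_1]}$ and $(a_1^\eps-1)^{q_2}$, and its
colength is the stated $A''$. A point of $H(\kk)$ permutes the curves
$R=\rho_i$, so $R\circ L$ is a multiple of $R$. By the same computation
$L=(\zeta Y,\zeta^\eps Z)$ with $\zeta^n=1$, which gives $A'$.\qed

\smallskip
The formulas also show when $A''$ is infinite.

\begin{corol}\label{dimH}
We have $\dim H=1$ for \eqref{limIII} with at least three lines; for
\eqref{limIV} exactly when the side is not discarded; and for \eqref{limV}
exactly when there are at least two $\rho_i$ or the normal form of $R$ is not
$Z-Y^\eps$.
\end{corol}

\section{Components of type III, IV, and V}\label{local}

\subsection{Lattices}
Fix $P\in\cC$. Let $K$ be an algebraic closure of $\kk((t))$, with valuation $v$
such that $v(t)=1$, valuation ring $\fo$ and maximal ideal $\fm$. Fix compatible
powers $t^a$, $a\in\Qbb$. A \emph{disc} is a subset $\tau+t^a\fo$ of $\fm$.

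A \emph{lattice} is a subset $\Lambda=\alpha(\fo\times\fo)$ of $\fm\times\fm$,
where $\alpha\in G(K)$. We call $\alpha$ a \emph{frame} of $\Lambda$. It is
unique up to $G(\fo)$, and it defines a reduction map $\Lambda\to\kk^2$. For
$0\ne g\in\kk[y,z]$, let $w_\Lambda(g)$ be the least valuation of a coefficient of
$g\circ\alpha$, and let $g_\Lambda\in\kk[Y,Z]$ be the reduction of
$t^{-w_\Lambda(g)}g\circ\alpha$. A change of frame moves $g_\Lambda$ within its
$G$-orbit. We call $w_\Lambda(f)$ the weight of $\Lambda$, and $f_\Lambda$ its limit.

Every point of $\TM$ lies on an irreducible curve meeting $G$. So the fiber
$\TM_0$ over $0\in M$ is the set of all limits $f_\Lambda$. The components of $E$
over $P$ are the $5$-dimensional components of $\TM_0$.

A lattice is \emph{monomial} if it equals $t^a\fo\times t^{a'}\fo$, with
$0<a\le a'$, in suitable $\kk$-linear coordinates.

\begin{lemma}\label{discs}
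Let $\alpha$ be a frame of $\Lambda$, and $0\ne g\in\kk[y,z]$. For each branch
$\gamma$ of $g=0$ at $P$, the set $\{\tau\in\fm:\gamma(\tau)\in\Lambda\}$ is a
finite disjoint union of discs $\tau_0+t^a\fo$. For each of them the reduction of
$\alpha^{-1}\gamma(\tau_0+t^aU)$ is a nonconstant polynomial map
$\Abb^1\to\Abb^2$. The images of all these maps are the irreducible components
of $g_\Lambda=0$.
\end{lemma}

\begin{proof}
The coordinates of $\alpha^{-1}\gamma$ are power series with bounded
coefficients in a finite extension of $\kk((t))$. By Weierstrass preparation,
each is a polynomial times a unit of $\fo[[\tau]]$. The set in question lies in
some disc, since the coordinates of the points of $\Lambda$ have valuation
bounded away from $0$. In that disc it is defined by requiring two polynomials
to take values in $\fo$. Factoring them shows that it is a finite union of
discs, which we may take to be disjoint. They are then maximal, because $\kk$ is
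infinite.

The coefficients of $\alpha^{-1}\gamma(\tau_0+t^aU)$ lie in $\fo$, and their
valuations grow at least linearly. So the reduction is polynomial. If it were
constant, a slightly larger disc would map into $\Lambda$.

The images lie in $g_\Lambda=0$. Conversely, every point of $g_\Lambda=0$ lifts to a
zero of $g$ in $\Lambda$: restrict $g\circ\alpha$ to a line through the point on
which $g_\Lambda$ does not vanish identically, and factor. Finally, every zero of $g$
in $\fm\times\fm$ has the form $\gamma(\tau)$.
\end{proof}

\subsection{Osculating lattices}
Let $\gamma$ be a branch of $\cC_{\rm red}$ at $P$, not contained in a line. Every
disc has the form
\[
B(\tau,r)=\{\tau':v(\tau'-\tau)\ge r\,v(\tau)\},\qquad 0\ne\tau\in\fm,\quad r\ge1 .
\]
Let $\Lambda_\gamma(\tau,r)$ be the lattice that contains $\gamma(B(\tau,r))$, and in
which the reduction of this set is not contained in a line. There is at most
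one such lattice, because a lattice is determined by any three of its points
with noncollinear reductions.

For $\tau=t$ it exists, and $\alpha=\alpha_{\gamma,r}$ is a frame. Indeed,
$\gamma(t+t^rU)=\sum_l t^{lr}\gamma^{[l]}U^l$. By Cramer's rule and the choice of
$(i,j)$, the coefficients of $\alpha^{-1}\gamma(t+t^rU)$ lie in $\fo\times\fo$.
Those of $U^i$ and $U^j$ are $(1,0)$ and $(0,1)$. In particular $w_\gamma(r)$ does
not depend on the choice of $(i,j)$, and $\Delta_\gamma(r)$ is the valuation of the
determinant of any frame.

For arbitrary $\tau$, the substitution $t\mapsto\tau$ extends to a
$\kk$-automorphism of $K$. It multiplies $v$ by $v(\tau)$ and commutes with
$\gamma$. Hence $\Lambda_\gamma(\tau,r)$ exists, has the same limit as
$\alpha_{\gamma,r}$, and has weight
\begin{equation}\label{rescale}
v(\tau)\,w_\gamma(r).
\end{equation}
For $r=1$ the lattice is monomial: in linear coordinates in which the components of
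$\gamma$ have orders $a<a'$, it is $\tau^a\fo\times\tau^{a'}\fo$.

Now fix $r>1$. Let $\alpha=\alpha_{\gamma,r}$, let $\bar f$ be its limit, and let
$\bar\gamma(U)$ be the reduction of $\alpha^{-1}\gamma(t+t^rU)$. Note that
$\bar\gamma(0)=0$.

\begin{prop}\label{additive}
The image of $\bar\gamma$ is defined by a parabola $R$, and $\bar f$ is a
polynomial in $R$.
\end{prop}

\begin{proof}
Let $l$ be a denominator of $r$. Given $e\in\kk$, choose an $l$-th root $s$ of
$t+et^r$ with $s/t^{1/l}\equiv1\bmod\fm$. Extend $t^{1/l}\mapsto s$ to a
$\kk$-automorphism $\sigma$ of $K$ preserving $v$. Then $\sigma$ preserves the disc
$t+t^r\fo$, and acts on its reduction by $U\mapsto U+e$. So $\sigma$ preserves
$\Lambda_\gamma(t,r)$, that is, $\alpha^{-1}\sigma(\alpha)\in G(\fo)$. Let
$\varphi(e)\in G$ be the reduction of this element. Since
$f\circ\sigma(\alpha)=\sigma(f\circ\alpha)$, it fixes $\bar f$ up to a scalar.
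Moreover
\[
\varphi(e)\,\bar\gamma(U)=\bar\gamma(U+e).
\]
As the image of $\bar\gamma$ is not in a line, this identity determines
$\varphi(e)$, and shows that $\varphi:\Gbb_a\to G$ is a homomorphism of algebraic
groups.

After a linear change of coordinates,
\[
\varphi(e)(Y,Z)=\bigl(Y+a(e),\ Z+a'(e)Y+b(e)\bigr).
\]
Here $a\ne0$, since the orbit of the origin is not in a line. If $p\ne2$,
commutativity gives $a'(e)a(e')=a'(e')a(e)$, so $a'=2\delta a$ for some
$\delta\in\kk$. If $p=2$, then $\varphi(e)^2=1$ gives $a'a=0$; so $a'=0$, and we
put $\delta=0$. In both cases the $\varphi(e)$ are translations in the coordinates
$(Y,Z-\delta Y^2)$.

In these coordinates the image of $\bar\gamma$ is thus a closed connected
subgroup $\Gamma$ of $\Gbb_a^2$. Its irreducible equation $\Phi$ is
$\Gamma$-invariant. For any point $X'$ the polynomial $\Phi(X+X')-\Phi(X)-\Phi(X')$
in $X$ is $\Gamma$-invariant, vanishes at $0$, and has smaller degree than $\Phi$.
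So it is zero, $\Phi$ is additive, and $R=\Phi(Y,Z-\delta Y^2)$ is a parabola.
The curve $\bar f=0$ is a union of orbits, which are level curves of $R$.
\end{proof}

\begin{prop}\label{corner}
The points $(\Delta_\gamma(r),w_\gamma(r))$, $r>1$, trace a concave polygon with
finitely many sides. If $r$ is a corner, then $\dim H=1$. Otherwise $\bar f$ is
in the orbit of $(Z-Y^\eps)^S$, and $\dim H>1$.
\end{prop}

\begin{proof}
Only finitely many pairs $(i,j)$ can attain the minimum defining
$\Delta_\gamma$ on $[1,\infty)$. On an interval where one pair does,
$w_\gamma$ is a minimum of finitely many linear functions. So both functions
are continuous and piecewise linear, with finitely many pieces and rational
break points, and $\Delta_\gamma$ is strictly increasing.

We compute the two slopes at $r$. Let $g$ be the degree of the map
$\bar\gamma:\Abb^1\to\{R=0\}$, let $g'$ be its ramification index at $0$, and let
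$s$ be the exponent of $R$ in $\bar f$. Let $a>0$ be small and rational.

Compose $\alpha$ with an element of $\GL(2,\kk)$ so that \eqref{infty} holds. The
coordinates of $\bar\gamma$ then have degrees $g\beta$ and $g\kappa$. Substituting
$t^{-a}U$ for $U$ shows that $\alpha(t^{-ag\beta}Y,t^{-ag\kappa}Z)$ is a frame of
$\Lambda_\gamma(t,r-a)$. Hence
\[
\Delta_\gamma(r-a)=\Delta_\gamma(r)-ag(\beta+\kappa),\qquad
w_\gamma(r-a)=w_\gamma(r)-agS\beta\kappa .
\]
If instead $R$ is in normal form, the coordinates of $\bar\gamma$ have orders $g'$ and
$g'\eps$ at $0$. Then $\alpha(t^{ag'}Y,t^{ag'\eps}Z)$ is a frame of
$\Lambda_\gamma(t,r+a)$, and
\[
\Delta_\gamma(r+a)=\Delta_\gamma(r)+ag'(1+\eps),\qquad
w_\gamma(r+a)=w_\gamma(r)+ag's\eps .
\]
The slopes to the left and to the right therefore satisfy
\[
\frac{S}{1/\beta+1/\kappa}\ \ge\ \frac{s}{1+1/\eps},
\]
because $S\ge s$, $\beta\ge1$ and $\kappa\ge\eps$. Equality holds if and only if
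$S=s$, $\beta=1$ and $\kappa=\eps$, that is, if and only if $R$ has normal form
$Z-Y^\eps$ and $\bar f=R^S$. Now apply Corollary~\ref{dimH}.
\end{proof}

\subsection{The list is complete}
\begin{lemma}\label{trichotomy}
Suppose that $f_\Lambda$ is not a polynomial in one linear form. Then $\Lambda$ is
monomial, or $\Lambda=\Lambda_\gamma(\tau,r)$ with $r>1$.
\end{lemma}

\begin{proof}
If $f_\Lambda=0$ has a nonlinear component, then $\Lambda=\Lambda_\gamma(\tau,r)$ for
some $r\ge1$ by Lemma~\ref{discs}, and we are done. So assume that $f_\Lambda=0$
contains two lines that are not parallel. Choose linear coordinates $y,z$ so
that $w_\Lambda(z)$ is maximal among nonzero linear forms.

Suppose that $y_\Lambda$ is constant. Choose positive integers $l,l'$ with
$l\,w_\Lambda(f)=l'w_\Lambda(y)$, and put $g=f^l-y^{l'}$. Then
$g_\Lambda=f_\Lambda^l-e$ with $e\in\kk^*$. By Lemma~\ref{discs} there is a
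nonconstant polynomial map $\Abb^1\to\Abb^2$ along which $f_\Lambda$ has no zeros.
The equations of both lines are constant along this map, which is absurd. So
$y_\Lambda$ has degree one, and likewise $z_\Lambda$.

Suppose that their linear parts are proportional, say $y_\Lambda,z_\Lambda\in\kk[Y]$.
Let $f_0$ be the initial form of $f$ for the weights $w_\Lambda(y)$, $w_\Lambda(z)$.
It is a product of factors $y$, $z$ and $y^c+\rho z^b$, with $b,c$ coprime. None
of them vanishes at $(y_\Lambda,z_\Lambda)$: if $b\ne c$ compare degrees, and if
$b=c=1$ use the maximality of $w_\Lambda(z)$. Hence
$f_\Lambda=f_0(y_\Lambda,z_\Lambda)\in\kk[Y]$, a contradiction.

So the linear parts are independent. This means that
$(t^{-w_\Lambda(y)}y,\,t^{-w_\Lambda(z)}z)\circ\alpha$ lies in $G(\fo)$, and $\Lambda$ is
monomial.
\end{proof}

\begin{prop}\label{list}
The components of $E$ over $P$ are exactly those marked by the germs of
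types III, IV, and V.
\end{prop}

\begin{proof}
These germs mark components, by Corollary~\ref{dimH} and
Proposition~\ref{corner}.

Let $W\subset\TM$ be the proper transform of the hypersurface of noninvertible
affine maps. It is irreducible of dimension $5$, so $W\cap\TM_0$ has dimension at
most $4$. If $f_\Lambda\in\kk[Y]$ for a frame $\alpha$, the noninvertible map
$\alpha(Y,0)$ has the same limit. So all limits that are polynomials in one
linear form lie in $W$. (These are the rank-$2$ limits of \cite{AFI}.)

The limit of a monomial lattice is the tangent cone, a monomial, or a
polynomial \eqref{limIV}. By Lemma~\ref{trichotomy} and Proposition~\ref{corner},
$\TM_0\smallsetminus W$ is therefore a union of finitely many orbits. So each
$5$-dimensional component of $\TM_0$ is the closure of one of these orbits, with
$\dim H=1$. Monomials, which include tangent cones with at most two lines, have
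$\dim H>1$. So do the limits of discarded sides, and those of the
$\alpha_{\gamma,r}$ for which $r>1$ is not a corner.
\end{proof}

\section{Multiplicities, and end of the proof}\label{mult}

\subsection{Slicing}\label{slicing}
Let $D\subset\TM_0$ be a component of $E$. Choose the coordinate $y$ so that $y=0$
is not in the tangent cone at $P$, and let $L_t\subset K^2$ be the line $y=t$. Let
$\mathcal L$ be the set of lattices that meet $L_t$ and whose limit lies in the
dense orbit of $D$.

For $\Lambda\in\mathcal L$ with a chosen frame, the reduction of $\Lambda\cap L_t$
is a line $\bar L\subset\Abb^2$. Let $n_\Lambda$ be the intersection number in
$\Abb^2$ of $\bar L$ with a general orbit of $H_0$. Put
$\Sigma=\{g\in G:g(0)\in\bar L\}$. The fiber of $\Sigma\to H_0\backslash G$ over
$H_0g$ is $\{h\in H_0:hg(0)\in\bar L\}$, and a general point of the plane has
trivial stabilizer scheme in $H_0$. So the general fiber of the map
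\begin{equation}\label{slicemap}
\Sigma\to D,\qquad g\mapsto f_\Lambda\circ g,
\end{equation}
has length $n_\Lambda A$. We now describe $\mathcal L$.

\smallskip
\textbf{Types III and IV.} Here $H_0\cong\Gbb_m$, so the lattices in $\mathcal L$
are monomial, by Lemma~\ref{trichotomy} and Proposition~\ref{additive}. Each
choice in \S\ref{germs} that marks $D$ gives the lattices
$t^a\fo\times t^{ac/b}\fo$, $0<a\le1$, where $b=c=1$ for type~III. If $a<1$, the
line $\bar L$ is $H_0$-invariant and $n_\Lambda=0$. If $a=1$, then
$\bar L=\{Y=1\}$ and $n_\Lambda=b$. In this case
\begin{equation}\label{monoweights}
n_\Lambda w_\Lambda(f)=m,\quad\text{respectively}\quad
n_\Lambda w_\Lambda(f)=bj_0+ck_0=\frac{j_1k_0-j_0k_1}S .
\end{equation}

\textbf{Type V.} Here $H_0\cong\Gbb_a$, so no lattice in $\mathcal L$ is monomial.
Call the zeros of $f$ in $L_t\cap(\fm\times\fm)$ \emph{roots}, and count them with
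their multiplicities as zeros of $f(t,z)$. Each root is $\gamma(\tau)$ for a unique
branch $\gamma$ and a unique $\tau$. If $y$ has order $\mu_\gamma$ on $\gamma$, this
branch accounts for $m_\gamma\mu_\gamma$ roots, all with $v(\tau)=1/\mu_\gamma$.

The number of roots in $\Lambda\in\mathcal L$ is the degree of the restriction of
$f_\Lambda$ to $\bar L$, namely $Sn_\Lambda>0$. All components of $f_\Lambda=0$ are
nonlinear. So by Lemma~\ref{discs} and Proposition~\ref{corner}, the lattices in
$\mathcal L$ containing a root $\gamma(\tau)$ are the $\Lambda_\gamma(\tau,r)$, where
$r$ runs over the corners of $\gamma$ that mark $D$. These are distinct, since
$\Delta_\gamma$ is strictly increasing. In particular $\mathcal L$ is finite.
Summing over the pairs consisting of a lattice and a root in it, and using
\eqref{rescale}, we get
\begin{equation}\label{addweights}
\sum_{\Lambda\in\mathcal L}Sn_\Lambda w_\Lambda(f)
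=\sum_{(\gamma,r)}m_\gamma\mu_\gamma\frac{w_\gamma(r)}{\mu_\gamma}
=\sum_{(\gamma,r)}m_\gamma w_\gamma(r).
\end{equation}

\subsection{The multiplicity as a sum over lattices}
In view of \eqref{monoweights} and \eqref{addweights}, the next statement
completes the proof of Theorem~\ref{main}.

\begin{prop}\label{count}
The multiplicity of $D$ in $E$ is $A\sum_{\Lambda\in\mathcal L}n_\Lambda w_\Lambda(f)$.
\end{prop}

\begin{proof}
Let $x\in D$ be a general point. Then $D$ is nonsingular and $\TM$ is
Cohen--Macaulay at $x$, since a variety is Cohen--Macaulay in codimension one.
Near $x$, the divisor $E$ and the divisors of $y_0$ and of the determinant are
all supported on $D$. By \S\ref{slicing} there are only finitely many maps
\eqref{slicemap}, up to a change of frame. So we may assume that $x$ is in the
dense orbit, and that the fiber of each of these maps over $x$ has length
$n_\Lambda A$.

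Choose five functions on $\TM$ near $x$ that restrict to local coordinates on $D$
at $x$. Let $B$ be their zero scheme, and $\mathcal B$ its completed local ring
at $x$. Let $\varpi$ be a local equation of $E$. Together with either $\varpi$ or
$y_0$, the five functions form a regular sequence. Hence the multiplicity of $D$ in
$E$ is the length of $\mathcal B/\varpi$, and $\mathcal B$ is a finite free module
over $\kk[[t]]$ via $t\mapsto y_0$. This length is the order of the determinant of
multiplication by $\varpi$ \cite[Appendix~A.2]{Ful}. Computing the determinant over
$K$, we find that the multiplicity is
\begin{equation}\label{norm}
\sum_\alpha i_\alpha\,v(\varpi(\alpha)).
\end{equation}
Here $\alpha$ runs over the points of the $K$-scheme $B_K\cap\{y_0=t\}$ that
specialize to $x$, and $i_\alpha$ is the length of that scheme at $\alpha$.

Each such $\alpha$ is an invertible affine map with $\alpha(0)\in L_t$ and limit
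$x$. So it is a frame of a lattice $\Lambda\in\mathcal L$, and
$v(\varpi(\alpha))=w_\Lambda(f)$. It remains to show that the $i_\alpha$ belonging to a
given $\Lambda\in\mathcal L$ add up to $n_\Lambda A$.

Choose a frame $\alpha_0$ of $\Lambda$ that maps the line $Y=0$ to $L_t$. It is
defined over the ring of integers $\fo'$ of a finite extension of $\kk((t))$. The
frames $\alpha$ of $\Lambda$ with $\alpha(0)\in L_t$ are the $\alpha_0g$ with
$g\in\Sigma(\fo)$. Consider the morphism
\[
\Sigma_{\fo'}\to\TM,\qquad
g\mapsto\bigl(\alpha_0g,\ [t^{-w_\Lambda(f)}f\circ\alpha_0\circ g]\bigr).
\]
On the geometric generic fiber it is an isomorphism onto $G_K\cap\{y_0=t\}$. On the
special fiber it is \eqref{slicemap}. Near the points over $x$, the inverse image of
$B$ is cut out by five equations in a smooth $\fo'$-scheme of relative
dimension $5$. Its special fiber there is the fiber of \eqref{slicemap} over $x$, of
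length $n_\Lambda A$. So it is flat and quasi-finite over $\fo'$ at those points.
As $\fo'$ is complete, the points of the geometric generic fiber specializing to
them have total length $n_\Lambda A$. These are exactly the frames of $\Lambda$
occurring in \eqref{norm}.
\end{proof}

\subsection{Proof of Corollary~\ref{tame}}
If $0<p\le d$, a curve having $x^{p-1}z=y^p$ as a reduced component has a
component of type~II of multiplicity $p^2$, rather than $2$.

Let $p=0$ or $p>d$. Then all orders of contact $\eps$ equal $2$, the only
parabola of degree $\le d$ is $Z-Y^2$, and $A''=1$. So for types I--IV,
Theorem~\ref{main} is the statement of \cite{AFII}, and for type~V our $A$ is the
number so denoted there.

For type~V we use the notation of \cite[\S2.2]{AFII}. The roots are now of the
form $(t,\zeta(t))$, with $\zeta$ a Puiseux series. Consider one on a nonlinear
branch tangent to $z=0$. Its leading exponent $\lambda_0>1$ is a quotient of
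positive integers $\le d$, so $\binom{\lambda_0}2\ne0$ in $\kk$. Expanding
$\zeta(t+t^BY)$ shows that the lattices $\Lambda_\gamma(\tau,r)$, $r>1$, through this
root have frames
\[
\bigl(t+t^BY,\ \zeta+t^B\zeta'Y+t^CZ\bigr),\qquad B>1,\quad C=\lambda_0+2(B-1).
\]
Up to truncation, these are the marker germs of \cite{AFII}. Such a lattice
contains the roots that agree with $\zeta$ modulo $t^C$. Restricting to $Y=0$, we
see that its weight is $W$, and that its limit has at least two components
exactly when $C$ is a characteristic. In that case $n_\Lambda=1$. Thus the lattices
in $\mathcal L$ correspond to truncations modulo $t^C$, and a sibling class
consists of $\ell$ truncations. By Proposition~\ref{count} each class contributes
$\ell WA$, as stated in \cite{AFII}.\qed

\section{The equivariant class}\label{equiv}

\subsection{Preliminaries}
We prove Theorem~\ref{class}. All integrals are equivariant for the diagonal torus
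$T\subset\GL(V)$, and take values in $\Qbb(u_0,u_1,u_2)$. The classes that we invert
have nonzero weights at all fixed points; see \cite{EG} for localization. Let $\xi$
be the first Chern class of $\cO(-1)$ on $\Pbb^N$, and let $\eta$ be that of $\cO(-1)$
on any of the spaces $\Pbb(V^l)$. The total space of $\cO(-1)$ has class
$c_{\rm top}(\Sym^dV)/\xi$ in $\Pbb^N\times\Sym^dV$. So
\[
\mathsf p_\cC=c_{\rm top}(\Sym^dV)\int_{\TP}\frac1\xi .
\]

We use two facts. First, let a rational map $X\dashrightarrow\Pbb^N$ be given by an
equivariant map from a line bundle of class $\xi_0$ to $\Sym^dV$. On a
modification where the base scheme becomes a Cartier divisor $B$, we have
$\xi=\xi_0+[B]$. Hence
\begin{equation}\label{base}
\frac1\xi=\frac1{\xi_0}-\frac{[B]}{\xi_0\,\xi}.
\end{equation}
Second, let $X=\Pbb(a_1,\dots,a_l)$ with $\gcd(a_i)=1$, let $T$ act on the
underlying affine space with weights $\chi_i$, and let $h$ be a weight. Then
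\begin{equation}\label{wps}
\int_X\frac1{h+c_1(\cO(-w))}=\frac1w\prod_i\frac1{\chi_i+a_ih/w}.
\end{equation}
This is standard when all $a_i=1$. The general case follows by pulling back along
the map $\Pbb^{l-1}\to X$, $x_i\mapsto x_i^{a_i}$, of degree $\prod a_i$. In
particular
\begin{equation}\label{power}
\int_{\Pbb(V^l)}\frac1{h+a\eta}=a^{l-1}\Bigl(\int_{\Pbb(V)}\frac1{h+a\eta}\Bigr)^l .
\end{equation}

Applying \eqref{base} and \eqref{power} to $\Pbb^8$ gives
\[
\int_{\TP}\frac1\xi=\langle d^2Q(d,d)\rangle-\int_{[E]}\frac1{d\eta\,\xi}.
\]
We must show that each contribution to $[E]$ adds $\langle\Omega\rangle$ to the last
integral. Note that $\langle\ \rangle$ is unchanged by permutations of the $\eta_i$.

\subsection{Type I}
By the proof of Proposition~\ref{typeI}, the contribution is $m$ times the
push-forward of $\Pbb^5_L\times\Pbb(V)$ along a rational map with
$\xi_0=(d-m)\eta+m\eta_2$. The base locus is a disjoint union of copies of
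$\Pbb(V)^2$, one for each point of $L\cap\{F_1=0\}$. Blowing them up resolves the map.
The $i$-th exceptional divisor is $\Pbb(V)^3$. It has multiplicity $s_i$, and on it
$\eta=\eta_0$, $\xi_0=[0,m]$ and $\xi=[s_i,m]$. By \eqref{base}, the integral is
\[
\int_{\Pbb^5_L\times\Pbb(V)}\frac m{d\eta\,\xi_0}-m\sum s_i\langle Q(0,m;s_i,m)\rangle .
\]
Now
\[
\frac m{d\eta\,\xi_0}=\frac1{d\eta_2}\Bigl(\frac1\eta-\frac{d-m}{\xi_0}\Bigr).
\]
By \eqref{power}, its integral is
$\langle d^2Q(d,d)-(d-m)^2Q(d-m,d-m)\rangle$, as required.

\subsection{Type II}
The remaining components are fibered over $\Pbb(V)$ by the kernel line. By
localization it suffices to integrate over the fiber at the fixed point $x$, where
$\eta_0=u_0$; the other two fixed points are symmetric. Put $h=du_0$ and
$\sigma_i=u_i-u_0$. Then $1,Y,Z$ have weights $0,\sigma_1,\sigma_2$, and
homogenizing adds $h$. Put
\[
\theta(a)=\int_{\Pbb(V)}\frac1{(d-a)u_0+a\eta}=\frac{a^2}{h(h+a\sigma_1)(h+a\sigma_2)}.
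\]
The integral of $Q(a,b)$ over the fiber of $\Pbb(V)^3$ at $x$ is
$\theta(a)\theta(b)/h$.

Let $B_{m,\eps}$ be the cycle $m\eps\,[\Pbb(1,1,\eps,\eps,\eps)]$ from the proof of
Proposition~\ref{typeII}, with its map to $\Pbb^N$. By \eqref{wps},
\begin{equation}\label{point}
\int_{B_{m,\eps}}\frac1\xi=h\,m\,\theta(m)\theta(\eps m).
\end{equation}
The fiber of a contribution of type~II is the product of $\cD$ and the push-forward of
$B_{m,\eps}$. On $\cD$ we have $\eta=u_0-c_1(\cO_\cD(1))$, so
$\int_\cD1/(d\eta)=d\deg(\cD)/h^2$. Multiplying by \eqref{point} gives
$\Omega_{\rm II}$.

\subsection{Types III, IV, and V}
On a component $D\subset\TM_0$ we have $d\eta=h$. The map $H_0\backslash G\to D$ has
degree $A$. So $I=A\int_D1/\xi$ can be computed by \eqref{base} on any projective
$T$-variety $X$ that is equivariantly birational to $H_0\backslash G$. We must check
that $I/h$ is the integral, over the fiber at $x$, of the expression in large
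parentheses in $\Omega$.

\smallskip
\textbf{Type III.} Take $X=\Pbb(V^2)$, with $\xi_0=(d-m)u_0+m\eta$. By \eqref{power},
$\int_X1/\xi_0=m\,\theta(m)^2$. The map is resolved by blowing up one plane for each
line $\ell_i$, and these planes are disjoint. The $i$-th exceptional divisor is
$\Pbb(V)^2$, with multiplicity $s_i$. On it $\xi_0=[m,0]$ and $\xi=[m-s_i,s_i]$. This
gives $\Omega_{\rm III}$.

\smallskip
\textbf{Type IV.} Over $(\lambda,\mu)\in\Pbb(V)^2$ consider the two line bundles
spanned by $\lambda^c$ and $x^{c-b}\mu^b$. Let $X$ be the projectivization of their
direct sum. The complement of its two sections is the quotient by $H_0$ of the set
of affine maps with both components nonzero. The map to $\Pbb^N$ is
\[
x^{d-j_1-k_1}\lambda^{j_0}\mu^{k_1}\prod\nolimits_i\bigl(a\lambda^c+a'\rho_ix^{c-b}\mu^b\bigr)^{s_i},
\]
where $(a:a')$ is the fiber coordinate. The class $\xi_0$ has degree $-S$ on the
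fibers, and restricts to $[j_0,k_0]$ and $[j_1,k_1]$ on the sections. So the
push-forward of $1/\xi_0$ to $\Pbb(V)^2$ is $S/([j_0,k_0][j_1,k_1])$.

The $i$-th factor vanishes at a single point of $X$, namely the image of the constant
maps with value in $\{Y^c+\rho_iZ^b=0\}\smallsetminus\{0\}$. These maps form a free
$H_0$-orbit. So near this point $X$ is modeled on the slice $y_0=0$ of
\eqref{model}, with $m=s_i$. The exceptional cycle is $B_{s_i,\eps}$, and $\xi_0=h$ on
it. By \eqref{point}, this base point subtracts $s_i\theta(s_i)\theta(\eps s_i)$ from
$I$. This gives $\Omega_{\rm IV}$.

\smallskip
\textbf{Type V.} By \eqref{eL}, the map on $H_0\backslash G$ is
\[
(e,\ell,\ell')\mapsto\prod\nolimits_i\bigl(e-\rho_i+R(\ell,\ell')\bigr)^{s_i},
\]
where $\ell,\ell'$ are linear forms in $Y,Z$. Use the coordinates of \eqref{infty}, and
give $e,\ell,\ell'$ the weights $\beta\kappa,\beta,\kappa$. Compactify this $\Abb^5$ to
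$X=\Pbb(1,\beta\kappa,\beta,\beta,\kappa,\kappa)$. The map has weighted degree
$S\beta\kappa$, and \eqref{wps} gives
\[
\int_X\frac1{\xi_0}=S\,\theta(\beta S)\theta(\kappa S).
\]

There are no base points at infinity. Indeed, let $R_\infty$ be the part of $R$ of
weight $\beta\kappa$, and suppose that $e+R_\infty(\ell,\ell')=0$. The terms of degree
$\kappa$ give $\ell=0$, and then $\ell'=0$ and $e=0$.

The level curves of $R$ contain no lines, so the base points in $\Abb^5$ are the
points $(\rho_i,0,0)$. With $R$ in normal form, the map near such a point has the form
\eqref{model}, with $\mu=e-\rho_i+\ell'$ and $m=s_i$. As before, it subtracts
$s_i\theta(s_i)\theta(\eps s_i)$ from $I$. This gives $\Omega_{\rm V}$, and completes the
proof of Theorem~\ref{class}.\qed

\end{document}
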